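\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\loss}{loss}
\newcommand{\genthiele}{\textsc{Generalized Thiele}}
\newcommand{\thiele}{\textsc{Thiele}}
\newcommand{\node}[1]{\langle #1 \rangle}

\title{Thiele Voting Rules with Voter Interval Preferences\\ via One Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof that an optimal committee of size $k$ under any Thiele rule can be computed in polynomial time on the Voter Interval domain, also when every voter has her own weight sequence.
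This theorem was proved in 2026 by Manurangsi and Sornat, and independently by Avramidis, Lassota, Schmidt-Kraepelin and Vetta.
Both proofs rest on linear programming and total unimodularity.
Ours uses one minimum cut and one greedy scan.

The key observation is that a committee can be replaced by two counts per voter: how many of its intervals have started by that voter, and how many have ended before her.
These counts obey obvious difference constraints, and the greedy scan shows that no further constraints are needed.
The resulting algorithm is combinatorial and also applies to the Candidate Interval domain, which answers a question of Manurangsi and Sornat.
\end{abstract}

\section{Introduction}

In an approval-based committee election, each voter names the candidates she approves, and $k$ candidates are to be elected~\cite{LS23}.
A Thiele rule~\cite{Thi95} credits a voter with $w_1+\dots+w_x$ points for $x$ approved committee members, where $w_1\ge w_2\ge\dots\ge 0$, and maximizes the total.
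Well-known examples are Proportional Approval Voting (PAV), with $w_i=1/i$, and the Chamberlin--Courant rule (CC), with $w=(1,0,0,\dots)$.

Both examples are NP-hard to compute~\cite{AGG15,SFL16}, which has motivated the study of structured domains~\cite{BSU13,EL15}.
On the Candidate Interval (CI) domain, where ballots are intervals of candidates, Peters~\cite{Pet18} showed that the standard integer linear program is totally unimodular (TU).
On the Voter Interval (VI) domain, where sets of supporters are intervals of voters, the constraint fixing the committee size destroys this property.
The complexity on VI, first asked about by Elkind and Lackner~\cite{EL15}, remained open for a decade (see~\cite{LS26}).

Two polynomial-time algorithms were found in 2026, and both start from the standard program.
Manurangsi and Sornat~\cite{MS26} prove a concavity theorem by uncrossing intervals.
They then move the size constraint into the objective, run a binary search over the Lagrange multiplier with one linear program (LP) per step, and merge two committees of the wrong sizes.

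Avramidis, Lassota, Schmidt-Kraepelin and Vetta~\cite{ALSV26} gave the simplest proof that we know of.
They solve the LP relaxation, repeatedly shift fractional weight from dominated to dominating candidates, and fix the variables that are integral.
The residual election is CI by a lemma of Dong et al.~\cite{DBW25}, so Peters's theorem solves it with a second LP.
(For positive, strictly decreasing weights they show that an optimal vertex of the first LP is already integral.)
Their method also covers the larger Voter-Candidate Interval and Linearly Consistent domains.

\subsection{Our Contribution}

We reprove the main theorem of~\cite{MS26} in full generality, with individual rational weight sequences given as part of the input.
Instead of repairing the standard program, we change the variables.
For each voter $t$ we keep only the number $a_t$ of elected intervals that start at or before $t$, and the number $b_t$ that end before $t$.
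Voter $t$ then has $a_t-b_t$ representatives, and the troublesome size constraint becomes the bound $a_t\le k$.

Our structural result (Section~\ref{sec:plans}) says that upper bounds on the differences $a_s-b_t$ are all that is needed to recover a committee from such numbers.
Its proof is a short count about a greedy scan.
The best numbers are then read off a minimum cut (Section~\ref{sec:algorithm}).
These two sections are the entire proof.
It involves no linear programming, total unimodularity, fractional solutions or reduction to CI.
Apart from finding the order of the voters, the only result it takes from elsewhere is that minimum cuts can be computed in polynomial time.

Section~\ref{sec:consequences} is not needed for the main theorem.
It shows that the same algorithm handles CI, which completes the answer to the request in~\cite{MS26} for combinatorial algorithms on both domains.
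It also derives the concavity theorem of~\cite{MS26} as a corollary.

Several ingredients are borrowed.
Passing to prefix sums is a classical way of treating consecutive ones (see, e.g.,~\cite{BOR80}).
Left and right endpoints are also handled separately in the canonical families of~\cite{MS26}.
Picking the interval that reaches farthest is the folklore greedy rule for covering by intervals.
The network in Section~\ref{sec:algorithm} is the standard threshold construction for convex functions of differences~\cite{Ish03,AHO04}, which we verify in full.
To our knowledge, the description in Theorem~\ref{thm:plans} and the resulting reduction are new.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$.
An election has a set of voters $[n]$, a set $C$ of $m$ candidates, and a committee size $k\in[m]$.
Voter $t$ has an \emph{approval ballot} $A_t\subseteq C$ and rational weights $w^t_1\ge\dots\ge w^t_m\ge 0$, encoded in binary.
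A \emph{committee} is any set $W\subseteq C$, and
\[
  \score(W)=\sum_{t\in[n]}\ \sum_{i=1}^{|A_t\cap W|} w^t_i .
\]
The \genthiele{} problem asks for a committee of size $k$ with the maximum score, which we denote by $\thiele(k)$.
Adding a candidate never lowers the score, so it suffices to find a best committee of size \emph{at most} $k$ and to fill the empty seats arbitrarily.
Candidates whom nobody approves serve only as such fillers, and we assume that there are none.

A profile is \emph{Voter Interval} (VI) if the voters can be numbered so that the supporters of each candidate $c$ form an interval $[\ell_c,r_c]$.
Such a numbering can be found in polynomial time~\cite{BL76,EL15}, and we fix one.
The candidates that have \emph{started} by $s$ and those that have \emph{ended} before $t$ form the sets
\[
  S_s=\{c\in C:\ell_c\le s\}
  \qquad\text{and}\qquad
  E_t=\{c\in C: r_c<t\}.
\]
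Note that $E_t\subseteq S_t$ and $A_t=S_t\setminus E_t$.

A \emph{cut} in a directed network is a set of nodes that contains the source but not the sink.
Its \emph{capacity} is the total capacity of the arcs leaving it.
For non-negative rational or infinite capacities, a cut of minimum capacity can be found in polynomial time by augmenting paths~\cite{EK72}.

\section{Committees via Difference Constraints}\label{sec:plans}

In this section we show that, as far as the voters' numbers of representatives are concerned, committees can be replaced by the following objects.

\begin{definition}
A \emph{plan} is a pair of vectors $a,b\in\{0,1,\dots,k\}^n$ such that
\begin{equation}\label{eq:plan}
  a_s-b_t\le |S_s\setminus E_t| \qquad\text{for all } s,t\in[n].
\end{equation}
\end{definition}

We think of a plan as promising $a_t-b_t$ representatives to voter $t$.
Every committee yields a plan, and every plan can be honored.

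\begin{theorem}\label{thm:plans}
The following hold on every VI profile.
\begin{enumerate}[(i)]
  \item If $|W|\le k$, then $a_s=|W\cap S_s|$ and $b_t=|W\cap E_t|$ define a plan, and $|W\cap A_t|=a_t-b_t$ for all $t$.
  \item Given a plan $(a,b)$, one can find in polynomial time a committee $W$ with $|W|\le k$ and $|W\cap(S_s\setminus E_t)|\ge a_s-b_t$ for all $s,t$.
  In particular, $|W\cap A_t|\ge a_t-b_t$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we have $|W\cap S_s|-|W\cap E_t|\le|W\cap(S_s\setminus E_t)|\le|S_s\setminus E_t|$.
For $s=t$ the first inequality is an equality, because $E_t\subseteq S_t$.

For (ii), start with $W=\emptyset$ and perform rounds $s=1,\dots,n$.
Round $s$ is as follows:
\begin{quote}
While $|W|<a_s$ and $S_s\not\subseteq W$, add to $W$ a candidate $c\in S_s\setminus W$ with the largest $r_c$.
\end{quote}
From now on $W$ denotes the final committee.
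Since every $a_s$ is at most $k$, we have $|W|\le k$.

\paragraph{Step 1: Few Members End Early.}
We claim that $|W\cap E_t|\le b_t$ for every $t$.
This is clear if $W\cap E_t$ is empty.
Otherwise, let $c$ be the member of $W\cap E_t$ that was added last, say in round $s$.
Every candidate in $S_s\setminus E_t$ ends later than $c$, so by the greedy rule all of them had been added before $c$.
Right after adding $c$, the committee therefore contained the disjoint sets $W\cap E_t$ and $S_s\setminus E_t$, and it had at most $a_s$ members.
Hence
\[
  |W\cap E_t|\le a_s-|S_s\setminus E_t|\stackrel{\eqref{eq:plan}}{\le} b_t .
\]

\paragraph{Step 2: The Promises Are Kept.}
Fix $s$ and $t$.
If $S_s\subseteq W$, then $|W\cap(S_s\setminus E_t)|=|S_s\setminus E_t|\ge a_s-b_t$ by~\eqref{eq:plan}.
Otherwise, round $s$ ended with at least $a_s$ members, all taken from $S_1\cup\dots\cup S_s=S_s$.
By Step~1,
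\[
  |W\cap(S_s\setminus E_t)|\ge|W\cap S_s|-|W\cap E_t|\ge a_s-b_t. \qedhere
\]
\end{proof}

\section{Polynomial-Time Algorithm}\label{sec:algorithm}

It remains to find the best plan.
We do so with a network whose finite cuts are exactly the plans.

\begin{theorem}\label{thm:main}
\genthiele{} on Voter Interval profiles can be solved in polynomial time.
It suffices to compute one minimum cut in a network with $2nk+2$ nodes and $O(nk(n+k))$ arcs, and to run the greedy scan of Theorem~\ref{thm:plans}.
\end{theorem}

\begin{proof}
We first restate the objective as a loss to be minimized.

\paragraph{From Committees to Plans.}
Let $\delta^t_i=w^t_i-w^t_{i+1}$ for $i\in[k-1]$, and let $\delta^t_k=w^t_k$.
These numbers are non-negative, so the function
\[
  h_t(x)=\sum_{i\in[k]}\delta^t_i\cdot(i-x)^+
\]
is non-increasing on the integers.
We have $h_t(k)=0$, and $h_t(x-1)-h_t(x)=\delta^t_x+\dots+\delta^t_k=w^t_x$ for $x\in[k]$.
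Thus $h_t(x)=w^t_{x+1}+\dots+w^t_k$ for $0\le x\le k$.
Define
\[
  \loss(W)=\sum_{t\in[n]}h_t(|W\cap A_t|)
  \qquad\text{and}\qquad
  \loss(a,b)=\sum_{t\in[n]}h_t(a_t-b_t).
\]
For $|W|\le k$, the sum $\score(W)+\loss(W)$ does not depend on $W$, so we seek a committee of minimum loss.
By Theorem~\ref{thm:plans}, every committee of size at most $k$ gives a plan with the same loss, and the greedy scan turns every plan into such a committee with no larger loss.
Hence it suffices to find a plan of minimum loss.

\paragraph{From Plans to Cuts.}
For each of the $2n$ variables $z\in\{a_1,\dots,a_n,b_1,\dots,b_n\}$ and each $j\in[k]$, create a node $\node{z\ge j}$.
Add a source and a sink.
The symbol $\node{z\ge j}$ stands for the source when $j\le 0$ and for the sink when $j>k$.
The arcs are listed below (loops and parallel arcs do no harm).
\[
\begin{array}{llll}
  \text{(A)} & \node{z\ge j+1}\to\node{z\ge j} & \text{of capacity }\infty, & \text{for all } z \text{ and } j\in[k-1];\\[3pt]
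  \text{(B)} & \node{a_s\ge j+|S_s\setminus E_t|}\to\node{b_t\ge j} & \text{of capacity }\infty, & \text{for } s,t\in[n],\ j\in[k];\\[3pt]
  \text{(C)} & \node{b_t\ge j-i}\to\node{a_t\ge j} & \text{of capacity }\delta^t_i, & \text{for } t\in[n],\ i\in[k],\ j\in[2k].
\end{array}
\]
Each pair $a,b\in\{0,\dots,k\}^n$ defines a cut, namely the set of nodes whose statements are true.
These are precisely the cuts that no arc of type (A) leaves.
An arc leaves such a cut if and only if its tail is true and its head is false.
\begin{itemize}
  \item For type (B), this means $b_t<j\le a_s-|S_s\setminus E_t|$.
  Such a $j\in[k]$ exists if and only if~\eqref{eq:plan} fails for $s$ and $t$.
  \item For type (C), this means $a_t<j\le b_t+i$.
  There are exactly $(i-(a_t-b_t))^+$ such integers $j$, all in $[2k]$.
  So the arcs of type (C) leaving the cut have total capacity $\loss(a,b)$.
\end{itemize}
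Therefore the cuts of finite capacity are exactly the plans, and the capacity of a plan is its loss.
The all-zero plan shows that a finite cut exists, so a minimum cut is a plan of minimum loss.
\end{proof}

\section{Further Consequences}\label{sec:consequences}

A profile is \emph{Voter-Candidate Interval} (VCI) if the voters and the candidates can be assigned closed intervals on a line so that approval means intersection.
CI is the case in which the candidates are single points, and there the intervals can be found in polynomial time~\cite{BL76,EL15}.
Polynomial-time solvability on VCI is due to~\cite{ALSV26}; the new point below is that one cut suffices.

\begin{corollary}\label{cor:vci}
On CI profiles, and on VCI profiles given with their intervals, \genthiele{} can be solved by one minimum cut and one greedy scan.
\end{corollary}

\begin{proof}
Replace the endpoints by their ranks in $[N]$, where $N\le 2(n+m)$, and define $S_s$, $E_t$ and plans with indices in $[N]$.
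A voter with interval $[p,q]$ has the ballot $S_q\setminus E_p$, and $E_p\subseteq S_q$.
So, exactly as in Theorem~\ref{thm:plans}, a committee gives her $a_q-b_p$ representatives in terms of its own plan, and the greedy scan gives her at least $a_q-b_p$ for any plan.
The proof of Theorem~\ref{thm:main} now applies with $a_q$ and $b_p$ in her loss term and in her arcs of type (C).
\end{proof}

Plans also give an exact TU formulation of the problem on VI.
For readers who prefer linear programming to cuts, it can replace Section~\ref{sec:algorithm}.
We use it to recover the concavity results of~\cite{MS26}.

\begin{corollary}[\cite{MS26}]\label{cor:concave}
On a VI profile, $\thiele(k)$ is concave on $\{0,\dots,m\}$.
Moreover, given committees with $|W_1|<k<|W_2|$, one can find in polynomial time a committee $P$ of size $k$ such that $W_1\cap W_2\subseteq P\subseteq W_1\cup W_2$ and
\[
  \score(P)\ge(1-\theta)\cdot\score(W_1)+\theta\cdot\score(W_2),
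  \qquad\text{where }\theta=\frac{k-|W_1|}{|W_2|-|W_1|}.
\]
\end{corollary}

\begin{proof}
Consider the LP that maximizes $\sum_{t\in[n]}\sum_{i\in[m]}w^t_i\,x_{t,i}$ subject to~\eqref{eq:plan} and
\[
  \sum_{i\in[m]}x_{t,i}\le a_t-b_t,\qquad 0\le a_t,b_t\le k,\qquad 0\le x_{t,i}\le 1
  \qquad\text{for all } t\in[n],\ i\in[m].
\]
By Theorem~\ref{thm:plans}, its best integral solution has value $\thiele(k)$.
Apart from the bounds on single variables, every row has one $+1$ and one $-1$ in the columns of $a$ and $b$, and every column of $x$ is a unit vector.
Such a matrix is TU, so the LP has an integral optimum~\cite[Chapter~19]{Sch86}.
The parameter $k$ occurs only on the right-hand side.
The average of optimal solutions for $k-1$ and $k+1$ is therefore feasible for $k$, which proves concavity.

For the second claim, let $D=W_1\cap W_2$.
Keep only the candidates in $(W_1\cup W_2)\setminus D$, and delete the first $|A_t\cap D|$ weights of each voter $t$.
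The new profile is VI, and in it a committee $X$ has score $\score(X\cup D)-\score(D)$.
Compute an optimal $X$ of size $k-|D|$ by Theorem~\ref{thm:main}.
Concavity between the sizes $|W_1\setminus D|$ and $|W_2\setminus D|$ shows that $P=X\cup D$ is as required.
\end{proof}

\section{AI Assistance}

This paper, including its proofs, was written by an AI model.
It has not been refereed or formally verified.

\section{Conclusion}

Counting how many elected intervals have started and how many have ended turns winner determination on the Voter Interval domain into a minimum cut problem.
The interval structure enters only through Theorem~\ref{thm:plans}.

Two questions remain.
Our argument does not cover the Linearly Consistent domain treated in~\cite{ALSV26}, and it would be interesting to know whether one cut suffices there.
We have also made no attempt to optimize the running time, and the regular shape of the network may allow a much faster algorithm.

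\end{document}
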